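\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\repdim}{\operatorname{repdim}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\z}{\mathfrak{z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title[Representation dimension of quantum complete intersections]{Sharp bounds for the representation dimension of quantum complete intersections}
\author{Claude}
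\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G60, 16E10, 16S80}
\keywords{Representation dimension, quantum complete intersections, matrix factorizations}

\begin{abstract}
We show that the representation dimensions of quantum complete intersections of codimension $n$ are precisely the integers from $n+1$ to $2n$. The value $2n$ is attained whenever the defining exponents are large, and the value $n+1$ if and only if they are those of a simple singularity.
\end{abstract}

\maketitle

\section{Introduction}

Auslander's representation dimension \cite{Auslander} is at most two exactly for the Artin algebras of finite representation type. The first values above three were found by Rouquier \cite{Rouquier2}, who obtained $n+1$ for the exterior algebra on $n$ generators. The lower bound $n+1$ was then proved for elementary abelian groups of rank $n$ (cf.\ \cite{Oppermann1}) and for commutative Artin complete intersections of codimension $n$ (cf.\ \cite{BIKO}).

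For a quantum complete intersection $\Lambda$ of codimension $n$, with defining exponents $a_1,\dots,a_n$, Bergh and Oppermann \cite{BO1} proved that $\repdim\Lambda\le 2n$. They also proved that $\repdim\Lambda\ge n+1$ if all the exponents equal $a$ and all the commutators equal one primitive $a$th root of unity. In \cite{BO2} they extended the lower bound to all exponents, provided the commutators are roots of unity, and lowered the upper bound when some exponents equal two. To our knowledge, the exact value has been computed only for $n=1$, for $a_1=\dots=a_n=2$, and for the exponents $(a,2)$, following Holm and Hu \cite{HolmHu}. In each of these cases it is $n+1$.

In this paper we improve both bounds, over any field and for arbitrary commutators. If all the exponents equal $a$, we obtain
$$2n+1-\lceil 2n/a\rceil\le\repdim\Lambda\le 2n,$$
so that $\repdim\Lambda=2n$ for $a\ge 2n$. For arbitrary exponents we show that $\repdim\Lambda=2n$ when $\sum 1/a_i\le 1/2$, and that $\repdim\Lambda\ge n+1$ always, with equality if and only if $\sum(1-2/a_i)<1$. This settles codimension two completely. These results are new for truncated polynomial algebras as well; for example, $k[x,y]/(x^4,y^4)$ has representation dimension four. Our bounds do not meet for all exponents, and the cases left open are discussed at the end.

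\section{Representation dimension}

Throughout, $k$ is a field, and modules are finitely generated right modules. The \emph{representation dimension} of a finite dimensional algebra $\Lambda$ is the least global dimension of $\End_\Lambda(M)$, where $M$ runs through the generator-cogenerators. It is at least two unless $\Lambda$ is semisimple.

Let $\mathcal C$ be an additive category of modules. A map $f$ is \emph{$\mathcal C$-epic} if $\Hom(C,f)$ is surjective for all $C\in\mathcal C$. A \emph{$\mathcal C$-resolution} of $X$ is an exact sequence $\cdots\to C_1\to C_0\to X\to0$, with terms $C_i\in\mathcal C$, which remains exact under $\Hom(C,-)$ for all $C\in\mathcal C$. Our upper bounds rest on the following criterion.

\begin{lemma}[\cite{Auslander}]\label{auslander}
Let $M$ be a generator-cogenerator and $r\ge0$. Then $\gldim\End_\Lambda(M)\le r+2$ if and only if every module has an $\add M$-resolution of length at most $r$.
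\end{lemma}

For the lower bounds we use a form of the ghost lemma (cf.\ \cite[Lemma 4.11]{Rouquier1}). The idea of producing ghosts by moving a module in a family is taken from Oppermann \cite{Oppermann1,Oppermann2}. Here the parameters of the family are allowed not to commute.

Let $D$ be a division $k$-algebra, possibly infinite dimensional, such that
\begin{equation}\label{regular}
\begin{gathered}
\Delta\otimes_kD\text{ is a division ring for every}\\
\text{finite dimensional division $k$-algebra }\Delta.
\end{gathered}
\end{equation}
Write $\Lambda_D=\Lambda\otimes_kD$. A $k$-linear derivation $\partial$ of $D$ acts on $\Lambda_D$ as $1\otimes\partial$, and entrywise on matrices over $\Lambda_D$.

\begin{lemma}\label{ghost}
Let $N\ge1$, and suppose that $\repdim\Lambda\le N+1$. Let $(F_i)_{i\in\mathbb Z}$ be an exact complex of free $\Lambda_D$-modules, with differential $d$ given by matrices. Then for all $k$-linear derivations $\partial_1,\dots,\partial_N$ of $D$, the map
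$$(\partial_1d)\cdots(\partial_Nd)\colon F_N\to F_0$$
has the form $dH+H'd$, with $H\colon F_N\to F_1$ and $H'\colon F_{N-1}\to F_0$.
\end{lemma}

\begin{proof}
Choose a generator-cogenerator $M$ such that $\Gamma=\End_\Lambda(M)$ has global dimension at most $N+1$. The $\Lambda_D$-module $M_D=M\otimes_kD$ is a generator, with Artinian endomorphism ring $\Gamma\otimes_kD$. By \eqref{regular} the ring $(\Gamma/\rad\Gamma)\otimes_kD$ is semisimple, and so $\gldim(\Gamma\otimes_kD)\le N+1$.

Let $\varepsilon\colon F_0\to X$ be the cokernel of $F_1\to F_0$. As $X$ is also the kernel of $F_{-1}\to F_{-2}$, the module $\Hom(M_D,X)$ has projective dimension at most $N-1$ over $\Gamma\otimes_kD$. Hence $X$ has an $\add M_D$-resolution of length at most $N-1$.

Differentiating $d^2=0$ shows that $\partial_id$ anticommutes with $d$. Thus $\varepsilon(\partial_id)$ defines a class $\xi_i\in\Ext^1(X,X)$. We claim that $\xi_if=0$ for every $f\colon M_D\to X$. Present $M$ by a matrix $e$ over $\Lambda$, and lift $f$ to matrices $f_0,f_1$ with $df_1=f_0e$. Since $\partial_ie=0$, differentiation gives $\varepsilon(\partial_id)f_1=\varepsilon(\partial_if_0)e$. This is a coboundary, which proves the claim.

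Now let $Y$ have an $\add M_D$-resolution of length $l<N$, and let $f\colon Y\to X$ be any map. Then $\xi_1\cdots\xi_{l+1}f=0$. For $l=0$ this is the claim. For $l>0$, let $\eta$ be the class of the first step $0\to Y'\to M_0\to Y\to0$ of the resolution. The class $\xi_{l+1}f$ vanishes on $M_0$, so it equals $f'\eta$ for some $f'\colon Y'\to X$, and induction applies to $f'$.

In particular $\xi_1\cdots\xi_N=0$. Up to sign, this product is represented by the cocycle $\varepsilon(\partial_1d)\cdots(\partial_Nd)$, which therefore equals $\varepsilon H'd$ for some $H'$. Exactness at $F_0$ now provides $H$.
\end{proof}

\section{Quantum complete intersections}

Fix integers $n\ge1$ and $a_1,\dots,a_n\ge2$, and nonzero elements $q_{ij}\in k$ for $i<j$. From now on
$$\Lambda=k\langle x_1,\dots,x_n\rangle/(x_i^{a_i},\ x_ix_j-q_{ij}x_jx_i\text{ for }i<j),$$
and $A=k[x_1,\dots,x_n]/(x_i^{a_i})$ is the commutative algebra with the same exponents. Both are selfinjective and $\mathbb Z^n$-graded. For a subset $B\subseteq\{1,\dots,n\}$ put
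$$\sigma(B)=\sum_{i\in B}\frac1{a_i},\qquad c(B)=\sum_{i\in B}\Bigl(1-\frac2{a_i}\Bigr)=|B|-2\sigma(B),$$
and write $c=c(\{1,\dots,n\})$. For $n\ge2$, the inequality $c<1$ holds precisely when the exponents are, in some order,
\begin{equation}\label{ade}
(a,b,2,\dots,2),\quad\text{with } b=2,\text{ or with }b=3\text{ and }a\le5.
\end{equation}
These are the exponents for which $\sum x_i^{a_i}$ is a simple singularity over $\mathbb C$. Most of this section is devoted to constructing a good graded generator of $A$ in these cases.

Assume \eqref{ade}, put $m=n-2$, and write
$$R=k[x]/(x^a),\qquad E=k[z_1,\dots,z_m]/(z_i^2),\qquad A=(R\otimes_kE)[y]/(y^b).$$
Let $\z$ be the radical of $E$, and $E_j$ its component of degree $j$, which is zero for $j<0$.

A \emph{flag} is a chain $U=(U_1\subseteq\dots\subseteq U_b)$ of $R$-modules; we set $U_0=0$. (For the relation between flags and singularities, see \cite{KLM}.) Flags are modules over a triangular matrix algebra, and are closed under submodules and extensions. The projective modules are the direct sums of flags $(0=\dots=0\subseteq R=\dots=R)$. They are preserved by the exact duality $U\mapsto(\Hom_R(U_b/U_{b-j},R))_j$, so flags form a Frobenius category. Call $U$ \emph{short} if $U_{b-1}=U_b$. The functor
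$$\theta U=(U_2/U_1\subseteq\dots\subseteq U_b/U_1=U_b/U_1)$$
is exact, preserves projectives, takes short values, and satisfies $\theta^b=0$. Let $\U$ be the additive closure of the short flags and the flags $U$ with $U_b$ projective.

\begin{lemma}\label{flags}
\begin{enumerate}
\item[(i)] The category $\U$ has finitely many indecomposable objects, and they are all gradable.
\item[(ii)] The syzygy functor $\Omega$ of the stable category of flags maps $\U$ onto itself.
\item[(iii)] Every flag $L$ has a $\U$-resolution $0\to V'\to V\to L\to0$ which splits after applying $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $b=2$ a short flag is just an $R$-module. For $b=3$ it is an $R$-module with a submodule. When $a\le5$, Ringel and Schmidmeier have shown over any field that there are finitely many indecomposable such pairs, and that all are gradable \cite[(0.1) and (0.4)]{RS}.

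For a short flag $V$, with projective cover $\pi\colon P\to V_b$ over $R$, put
$$\widehat V=(\Ker\pi\subseteq\pi^{-1}V_1\subseteq\dots\subseteq\pi^{-1}V_{b-1}=P).$$
This construction preserves direct sums and gradability. If $U_b$ is projective, then $U$ is the direct sum of $\widehat{\theta U}$ and a flag $(P'=\dots=P')$ with $P'$ projective. This proves (i).

(ii) Both kinds of flags defining $\U$ are preserved by syzygies. Since $\Omega$ is an equivalence, it permutes the finitely many nonprojective indecomposables of $\U$.

(iii) Choose a projective cover $\pi\colon P\to L_b$, and put
$$\widetilde L=(\pi^{-1}L_1\subseteq\dots\subseteq\pi^{-1}L_b),\qquad L'=(L_1\subseteq\dots\subseteq L_{b-1}=L_{b-1}).$$
A map to $L$ from a short flag lands in $L'$, and a map from a flag with projective last term lifts to $\widetilde L$. Hence the surjection $V=\widetilde L\oplus L'\to L$ is $\U$-epic. Its kernel is isomorphic to the preimage of $L'$ in $\widetilde L$, which is short. Finally, $\theta\widetilde L\to\theta L$ is an isomorphism.
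\end{proof}

Next we add the variables $z_i$, adapting Auslander's argument for the Loewy length bound. An \emph{$E$-flag} is a flag of $R\otimes_kE$-modules; the functor $\theta$ is defined on these as before. For an $E$-flag $Y$, let $Y^{(i)}$ be the termwise annihilator of $\z^i$ in $Y$. The \emph{layers} $\ell_iY=Y^{(i+1)}/Y^{(i)}$ are flags, and the functors $\ell_i$ preserve injections.

Given a surjection of flags $p\colon P\to L$ with $P$ projective, and $0\le i\le m$, define the $E$-flag
$$T_i(p)=(P\otimes E)/(\Ker p\otimes\z^i+P\otimes\z^{i+1})=\bigoplus_{j<i}(P\otimes E_j)\oplus(L\otimes E_i),$$
and set $T_{-1}(p)=0$. Let $\V$ be the additive closure of the $T_i(p)$ with $L\in\U$. It contains the projective $E$-flags $T_m(1_P)=P\otimes E$. It is closed under $\theta$, because $\theta T_i(p)=T_i(\theta p)$. Adding to $P$ a summand $P'$ killed by $p$ adds the summand $T_{i-1}(1_{P'})$ to $T_i(p)$. So by Lemma \ref{flags}(i), the category $\V$ has finitely many indecomposables, all gradable with respect to $x,z_1,\dots,z_m$.

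\begin{lemma}\label{layers}
\begin{enumerate}
\item[(i)] There is an isomorphism, natural in $p$,
$$\ell_jT_i(p)\simeq(L\otimes E_{i-j})\oplus(\Ker p\otimes E_{i-j-1}).$$
\item[(ii)] Every map $L=\ell_iT_i(p)\to\ell_iY$ is induced by a map $T_i(p)\to Y$.
\item[(iii)] If $f\colon Y\to Y'$ is a map of $E$-flags such that every $\ell_if$ is $\U$-epic, then $f$ is $\V$-epic.
\end{enumerate}
\end{lemma}

\begin{proof}
The multiplication map $E_e\to\Hom_k(E_j,E_{e+j})$ is injective for $e+j\le m$. Hence for $j\le i$ the annihilator of $\z^j$ in $T_i(p)$ consists of everything in degrees above $i-j$, together with the image of $\Ker p\otimes E_{i-j}$. This gives (i).

For (ii), lift the composite $P\to L\to\ell_iY$ to $P\to Y^{(i+1)}$. The lift sends $\Ker p$ into $Y^{(i)}$, so its $E$-linear extension factors through $T_i(p)$.

For (iii), let $g\colon T_i(p)\to Y'$ be given, with $L\in\U$. By hypothesis and (ii), there is a map $g'\colon T_i(p)\to Y$ with $\ell_i(g-fg')=0$. The image of $g-fg'$ is then killed by $\z^i$, so this map factors through $T_{i-1}(1_P)$. By induction on $i$, it factors through $f$.
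\end{proof}

\begin{lemma}\label{resolution}
Let $0\le i\le m$. Every $E$-flag $Y$ with $Y\z^{i+1}=0$ has a $\V$-resolution
$$0\to C_{i+1}\xrightarrow{\delta}C_i\to\dots\to C_0\to Y\to0$$
such that $\theta\delta$ is a split monomorphism.
\end{lemma}

\begin{proof}
First consider $T_j(p)$, where $p\colon P\to L$ and $L$ is an arbitrary flag. Apply the horseshoe lemma to the sequence in Lemma \ref{flags}(iii). We obtain surjections $p'$ and $p''$ from projectives onto $V'$ and $V$, and an exact sequence
\begin{equation}\label{horseshoe}
0\to T_j(p')\to T_j(p'')\to T_j(p)\to0.
\end{equation}
A surjection of flags is $\U$-epic if and only if it is so in the stable category. There, $\Ker p''\to\Ker p$ is the image of $V\to L$ under $\Omega$, so it is $\U$-epic by Lemma \ref{flags}(ii). By Lemma \ref{layers}(i) and (iii), the sequence \eqref{horseshoe} is a $\V$-resolution. For $j=0$ it is the sequence of Lemma \ref{flags}(iii), and this proves the case $i=0$.

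Let $i\ge1$, and choose projective covers $p_j$ of the flags $\ell_jY$. Lemma \ref{layers}(ii) gives a map $T=\bigoplus_{j\le i}T_j(p_j)\to Y$ which is a split epimorphism on every layer. It is therefore $\V$-epic, and in particular surjective. It is an isomorphism on the $i$th layer, so its kernel $Y'$ is killed by $\z^i$. By induction $Y'$ has a $\V$-resolution of length $i$, whose last map $\delta'$ becomes a split monomorphism under $\theta$. By \eqref{horseshoe}, $T$ has a $\V$-resolution of length one. Lift $Y'\to T$ to these resolutions. The mapping cone is a $\V$-resolution of $Y$ of length $i+1$, and its last map has $\pm\delta'$ as a component.
\end{proof}

\begin{proposition}\label{simple}
If $c<1$, then $A$ has a $\mathbb Z^n$-graded generator $M$ with $\gldim\End_A(M)\le n+1$.
\end{proposition}

\begin{proof}
For $n=1$, take the sum of all the indecomposable modules. For $n\ge2$ we are in the situation above. An $A$-module $X$ determines the $E$-flag
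$$\Phi X=(\Ker y\subseteq\Ker y^2\subseteq\dots\subseteq\Ker y^b=X).$$
The functor $\Phi$ has the left adjoint $\Psi U=\bigoplus_{j=0}^{b-1}U_b/U_j$, on which $y$ acts by the projections $U_b/U_j\to U_b/U_{j+1}$. We have $\Phi\Psi U=\bigoplus_{j\ge0}\theta^jU$.

Multiplication by $y$ induces a natural injection $\iota_X\colon\theta\Phi X\to\Phi X$. For $X=\Psi U$ it is the inclusion of the summands with $j\ge1$, and so it splits. Conversely, suppose that $\iota_X$ splits, with complement $U\subseteq\Phi X$. Iterating the decomposition $\Phi X\simeq U\oplus\theta\Phi X$ shows that the adjoint map $\Psi U\to X$ is an isomorphism.

Let $M$ be the direct sum of the modules $\Psi U$, where $U$ runs through the indecomposables of $\V$. It is gradable, and it is a generator since $A=\Psi(0=\dots=0\subseteq R\otimes E)$. Moreover $\Phi M\in\V$. For any $A$-module $X$, take right $\add M$-approximations to obtain an exact sequence
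$$0\to Z\xrightarrow{\nu}M_m\to\dots\to M_0\to X\to0.$$
By Lemma \ref{auslander} it suffices to show that $Z\in\add M$, since $m+3=n+1$.

By adjunction, the image of this sequence under $\Phi$ is exact under $\Hom(U,-)$ for every $U\in\V$, and hence exact. Compare it with the resolution $C$ of $\Phi X$ given by Lemma \ref{resolution} for $i=m$. There are chain maps $f$ to $C$ and $g$ from $C$ lifting the identity of $\Phi X$, and $gf$ is homotopic to the identity. At the left end this gives
$$1_{\Phi Z}=g_{m+1}f_{m+1}+h\,\Phi\nu,\qquad\delta f_{m+1}=f_m\,\Phi\nu$$
for some $h\colon\Phi M_m\to\Phi Z$. The first equality shows that $\Phi Z\in\V$. Since $\theta\delta$ is a split monomorphism, the second shows that $\theta f_{m+1}$ factors through $\theta\Phi\nu$. By the first equality again, $\theta\Phi\nu$ is a split monomorphism. Hence so is $\iota_{M_m}\circ\theta\Phi\nu=\Phi\nu\circ\iota_Z$, and therefore so is $\iota_Z$. Thus $Z\simeq\Psi U$ for a summand $U$ of $\Phi Z$, and $Z\in\add M$.
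\end{proof}

We return to arbitrary exponents. The passage to $\Lambda$ is the twisting argument of \cite[Theorem 3.2]{BO1} and \cite[Proposition 3.8]{BO2}.

\begin{theorem}\label{upper}
If $\{1,\dots,n\}$ is partitioned into $r$ subsets $B$ with $c(B)<1$, then $\repdim\Lambda\le n+r$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{simple} to each subset, over the prime field of $k$. Take the tensor product of the resulting generators and extend scalars to $k$. The prime field is perfect, so global dimension is subadditive under tensor products and does not increase under extension of scalars. We obtain a graded generator $M$ of $A$ such that $\Gamma=\End_A(M)$ has global dimension at most $\sum_B(|B|+1)=n+r$.

The algebra $\Lambda$ is obtained from $A$ by a twist $u*v=\chi(|u|,|v|)uv$, where $\chi$ is a bicharacter of $\mathbb Z^n$. The same formula makes $M$ a generator $M^\chi$ of $\Lambda$. Sending a homogeneous $f\in\Gamma$ to the map $u\mapsto\chi(|f|,|u|)f(u)$ identifies the twist $\Gamma^\chi$ with $\End_\Lambda(M^\chi)$. The algebras $\Gamma$ and $\Gamma^\chi$ have equivalent categories of graded modules. Their radicals are graded, so their global dimensions can be computed in these categories, and hence agree.
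\end{proof}

\section{The lower bound}

Our aim is to prove the following.

\begin{theorem}\label{lower}
If $\{1,\dots,n\}$ is partitioned into nonempty subsets $B$ with $\sigma(B)\le1$, then
$$\repdim\Lambda\ge n+1+\sum_B\lfloor c(B)\rfloor=2n+1-\sum_B\lceil2\sigma(B)\rceil.$$
\end{theorem}

We first remove the commutators from the problem. Let $K$ be a field of rational functions over $k$ in finitely many variables, and write $A_K=A\otimes_kK$.

\begin{lemma}\label{transfer}
Let $N\ge1$, and suppose that $\repdim\Lambda\le N+1$. Then the conclusion of Lemma \ref{ghost} holds for every exact complex of free $A_K$-modules and all $k$-linear derivations $\partial_1,\dots,\partial_N$ of $K$.
\end{lemma}

\begin{proof}
Let $D$ be the Malcev--Neumann division ring of series $\sum_{e\in\mathbb Z^n}\lambda_ev^e$ with lexicographically well-ordered support. Here the coefficients $\lambda_e\in K$ are central, and $v_iv_j=q_{ij}^{-1}v_jv_i$ for $i<j$. If $\Delta$ is a finite dimensional division $k$-algebra, then $\Delta\otimes_kK$ is a domain of finite dimension over $K$, and hence a division ring. The ring $\Delta\otimes_kD$ is the corresponding series ring over $\Delta\otimes_kK$, so \eqref{regular} holds. Derivations of $K$ extend to $D$ coefficientwise.

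The elements $x_i\otimes v_i$ of $\Lambda_D$ commute. They generate a $K$-algebra which we identify with $A_K$, compatibly with the derivations. As a left $A_K$-module, $\Lambda_D\simeq A_K\otimes_KD$ is free. Furthermore,
$$\rho\Bigl(x^e\otimes\sum_{e'}\lambda_{e'}v^{e'}\Bigr)=x^e\otimes\lambda_ev^e$$
defines an $A_K$-bimodule retraction $\rho\colon\Lambda_D\to A_K$. An exact complex of free $A_K$-modules stays exact after tensoring with $\Lambda_D$, so Lemma \ref{ghost} provides matrices $H,H'$ over $\Lambda_D$. The matrices $\rho(H),\rho(H')$ then have the required property over $A_K$.
\end{proof}

The complex to which we apply this lemma comes from a Koszul matrix factorization. We detect the nonvanishing of the product by a trace, in the spirit of the Kapustin--Li formula (cf.\ \cite{Murfet}).

\begin{proof}[Proof of Theorem \ref{lower}]
The case $n=1$ is clear, so let $n\ge2$. Call a subset $B$ of the partition \emph{small} if $\sigma(B)\le1/2$, and \emph{large} otherwise. Put
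$$h_B=\operatorname{lcm}(a_i\mid i\in B),\qquad w_i=h_B/a_i\quad(i\in B),\qquad w_B=\sum_{i\in B}w_i.$$
Then $w_B\le h_B$, and $2w_B\le h_B$ if $B$ is small. The integers $w_i$, $i\in B$, have no common factor. We may therefore choose an index $i_B\in B$, the \emph{leader} of $B$, such that $w_{i_B}\ne0$ in $k$. Let $I$ be the set of indices which are not leaders, and let $J$ consist of $I$ and the leaders of the small subsets. Put $r=|J|$ and
$$N=(r-1)+|I|=2n-1-\sum_B\lceil2\sigma(B)\rceil.$$
Singletons are small, so $r\ge1$ and $N\ge1$. We assume that $\repdim\Lambda\le N+1$ and derive a contradiction.

\emph{The complex.} Let $K=k(s_j,t_i\mid j\in J,\ i\in I)$ and $S=K[x_1,\dots,x_n]$. Let $S'$ be obtained from $S$ by adjoining, for each $B$, a root $u_B$ with $u_B^{w_{i_B}}=x_{i_B}$. Then $u_B^{h_B}=x_{i_B}^{a_{i_B}}$. The ring $A'=S'\otimes_SA_K$ is free over $A_K$, of rank $\prod_Bw_{i_B}$, with a basis of monomials in the $u_B$. For $j\in J\cap B$ define
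\begin{align*}
\alpha_j&=x_j-t_ju_B^{w_j},&\varphi_j&=\sum_{l=0}^{a_j-1}x_j^{a_j-1-l}(t_ju_B^{w_j})^l&&\text{if }j\in I,\\
\alpha_j&=u_B^{w_B},&\varphi_j&=u_B^{h_B-w_B}&&\text{if }j=i_B.
\end{align*}
The product $\alpha_j\varphi_j$ equals $x_j^{a_j}-t_j^{a_j}x_{i_B}^{a_{i_B}}$ in the first case, and $x_j^{a_j}$ in the second. Hence $W=\sum_{j\in J}s_j\alpha_j\varphi_j$ is a nonzero $K$-linear combination of the powers $x_i^{a_i}$.

Consider the exterior algebra of a free $S'$-module with basis indexed by $J$. Let $e_j$ and $e_j^*$ be the operators of exterior multiplication and contraction, and set
$$\alpha=\sum_{j\in J}\alpha_je_j^*,\qquad\beta=\sum_{j\in J}s_j\varphi_je_j,\qquad d=\alpha+\beta.$$
Then $d^2=W$. So $d$ is a matrix factorization of $W$ over $S$, and gives an exact two-periodic complex of free $S/(W)$-modules (cf.\ \cite{Eisenbud}). Since $A_K$ is the quotient of $S/(W)$ by a regular sequence, consisting of $n-1$ of the powers $x_i^{a_i}$, the complex stays exact over $A_K$. From now on we work over $A_K$. We write $G=\bigoplus_{l=0}^rG^l$ for the exterior algebra over $A'$. The exact complex has $F_i=G^{\mathrm{even}}$ for even $i$ and $F_i=G^{\mathrm{odd}}$ for odd $i$.

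\emph{The operators.} We have $\partial d/\partial s_j=\varphi_je_j$. For $j\in J\cap B$ put
$$\gamma_j=\begin{cases}
\partial d/\partial t_j=-u_B^{w_j}e_j^*+s_j(\partial\varphi_j/\partial t_j)e_j&\text{if }j\in I,\\
e_j^*-s_ju_B^{h_B-2w_B}e_j&\text{if }j=i_B.
\end{cases}$$
All these operators anticommute with $d$. For the derivatives this follows from $d^2=0$, and in the remaining case $d\gamma_j+\gamma_jd=s_j\varphi_j-s_ju_B^{h_B-2w_B}\alpha_j=0$. Fix $j_0\in J$, and define
$$\Xi=\prod_{j\in J\setminus\{j_0\}}\frac{\partial d}{\partial s_j}\ \prod_{j\in I}\frac{\partial d}{\partial t_j},\qquad
Q=\prod_{j\in J\setminus I}\gamma_j\prod_{B\text{ large}}u_B^{h_B-w_B},\qquad P=\Xi Q,$$
with any fixed order within each product. The operator $P$ has $2r-1$ odd factors, so it is odd and $Pd=-dP$.

The operator $\Xi$ is a product of $N$ derivatives of $d$. By Lemma \ref{transfer} it equals $dH+H'd$ on $F_N$. As $Q$ maps $G^{\mathrm{odd}}$ to $F_N$, we get $dP=\pm dH'Qd$ on $G^{\mathrm{odd}}$. Taking traces over $A_K$, and using cyclicity and $d^2=0$, we find
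\begin{equation}\label{tracezero}
\tr(dP\mid G^{\mathrm{odd}})=0.
\end{equation}

\emph{The trace.} We now compute this trace directly. Let $\pi_l$ be the projection of $G$ onto $G^l$, and put $\lambda_l=\tr(\pi_l\alpha P)$ and $\mu_l=\tr(\pi_l\beta P)$. Since $d\pi_l=\pi_{l-1}\alpha+\pi_{l+1}\beta$, we have
$$\lambda_l+\mu_l=-\tr(\pi_lPd)=-\tr(d\pi_lP)=-\lambda_{l-1}-\mu_{l+1}.$$
Starting from $\lambda_{-1}=\mu_0=0$, induction gives $\lambda_l=-\mu_{l+1}$ for all $l$. Therefore
\begin{equation}\label{tracesum}
\tr(dP\mid G^{\mathrm{odd}})=\sum_{l\text{ odd}}(\mu_l-\mu_{l+1}).
\end{equation}

The product of $\beta$ and the $\partial d/\partial s_j$ with $j\ne j_0$ is $\pm s_{j_0}\prod_{j\in J}\varphi_je_j$. It contains every $e_j$. So in the remaining factors $\gamma_j$ of $\beta P$, only the terms involving $e_j^*$ contribute. Now $\prod_Je_j\prod_Je_j^*=\pm\pi_r$. Apart from the $\varphi_j$ with $j\in I$, the power of $u_B$ that occurs has exponent
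$$(w_B-w_{i_B})+(h_B-w_B)=w_{i_B}(a_{i_B}-1),$$
whether $B$ is small or large. Consequently
$$\beta P=\pm s_{j_0}\prod_Bx_{i_B}^{a_{i_B}-1}\prod_{j\in I}\varphi_j\cdot\pi_r.$$
Thus $\mu_l=0$ for $l\ne r$, and $\mu_r$ is the trace over $A_K$ of multiplication by the displayed scalar on $G^r\simeq A'$. As a polynomial in $x_j$, the element $\varphi_j$ is monic of degree $a_j-1$, and its other coefficients involve only $t_j$ and $u_B$. Hence the coefficient of $\prod_{i=1}^nx_i^{a_i-1}$ in $\mu_r$ is $\pm s_{j_0}\prod_Bw_{i_B}$, which is nonzero. The right hand side of \eqref{tracesum} is $\pm\mu_r\ne0$, contradicting \eqref{tracezero}.
\end{proof}

\section{Homogeneous quantum complete intersections and exact values}

We now combine the two bounds. The first result sharpens the main theorem of \cite{BO1}, and requires no hypothesis on the commutators.

\begin{theorem}\label{main}
If $a_1=\dots=a_n=a$, then
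$$2n+1-\lceil2n/a\rceil\le\repdim\Lambda\le2n.$$
In particular $\repdim\Lambda=2n$ when $a\ge2n$. For $a=3$ we have
$$n+1+\lfloor n/3\rfloor\le\repdim\Lambda\le n+\lceil n/2\rceil,$$
so the representation dimension is $2,3,5,6,9$ for $n=1,2,3,4,6$, respectively.
\end{theorem}

\begin{proof}
In Theorem \ref{lower}, use subsets of size $a$ and at most one smaller subset. Then $\sum_B\lceil2\sigma(B)\rceil=\lceil2n/a\rceil$. In Theorem \ref{upper}, use singletons, or for $a=3$ use pairs and at most one singleton.
\end{proof}

\begin{theorem}\label{exact}
For arbitrary exponents and commutators, the following hold.
\begin{enumerate}
\item[(i)] $\repdim\Lambda\ge n+1$, with equality if and only if $c<1$.
\item[(ii)] Suppose that exactly $r\ge1$ of the exponents exceed two, and that their reciprocals have sum at most $1/2$. Then $\repdim\Lambda=n+r$. In particular, every integer from $n+1$ to $2n$ occurs, and $\repdim\Lambda=2n$ whenever $\sum1/a_i\le1/2$.
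\item[(iii)] If $n=2$, then $\repdim\Lambda=3$ when $1/a_1+1/a_2>1/2$, and $\repdim\Lambda=4$ otherwise.
\item[(iv)] $\repdim\Lambda\ge n-1+\lfloor c\rfloor$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The inequality is Theorem \ref{lower} for the partition into singletons, and Theorem \ref{upper} gives equality when $c<1$. Suppose that $c\ge1$. Then either three of the exponents are at least three, or two of them have reciprocals with sum at most $1/2$. In both cases the corresponding subset $B$ satisfies $\sigma(B)\le1$ and $c(B)\ge1$. Completing it to a partition by singletons gives $\repdim\Lambda\ge n+2$.

(ii) The set $B$ of indices with $a_i>2$ has $\lfloor c(B)\rfloor=r-1$, which gives the lower bound. For the upper bound, partition $\{1,\dots,n\}$ into $r$ subsets, each containing one element of $B$.

(iii) This follows from (i) and the bound $\repdim\Lambda\le2n$.

(iv) We use the greedy packing of unit fractions from \cite{BLT}. Go through the indices in order of increasing exponent. Put each one into an existing subset if this keeps $\sigma\le1$, and otherwise start a new subset. Among the subsets started by the exponent $a$, all but the most recent have $\sigma=1$. Suppose that the last subset is started by the exponent $a$. Then at most $a-2$ earlier subsets have $\sigma<1$, and each of them has $1-\sigma<1/a$. Since $c(B)-\lfloor c(B)\rfloor\le2(1-\sigma(B))$, the fractional parts of $c(B)$ for the earlier subsets have sum less than two. Hence $\sum_B\lfloor c(B)\rfloor>c-3$, and Theorem \ref{lower} applies.
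\end{proof}

In characteristic $p$, the group algebra of a finite abelian $p$-group is a truncated polynomial algebra, whose exponents are the orders of the cyclic factors. We therefore obtain the following, which completes the rank two computation begun in \cite{HolmHu}.

\begin{corollary}
Let $k$ have characteristic $p$. Then $\repdim kC_p^n=2n$ whenever $p\ge2n$. If $G$ is an abelian $p$-group of rank two, then $\repdim kG=3$ when $G$ is $C_2\times C_{2^e}$ or $C_3\times C_3$, and $\repdim kG=4$ in all other cases.
\end{corollary}

\begin{remarks}
(i) Every exact value in Theorems \ref{main} and \ref{exact} is given by
$$\repdim\Lambda=n+1+\Bigl\lfloor\sum_{i=1}^n\Bigl(1-\frac2{a_i}\Bigr)\Bigr\rfloor.$$
We have neither proved nor disproved this formula in general. The right hand side is a lower bound when the exponents are equal, and it becomes a lower bound for all exponents after subtracting two. The main gap is in the upper bound. The smallest open cases with equal exponents are $(4,4,4)$ and $(5,5,5)$, where the value is $5$ or $6$, and $(3,3,3,3,3)$, where it is $7$ or $8$.

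(ii) The number $c$ is the fractional Calabi--Yau dimension of the tensor product of the path algebras of types $A_{a_1-1},\dots,A_{a_n-1}$. The formula in (i) thus resembles the problem of comparing the Rouquier and Serre dimensions of such tensor products, which is studied by Elagin in \cite{Elagin}.
\end{remarks}

\end{document}
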